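\documentclass[10pt,conference]{IEEEtran}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\E}{\mathsf{E}}

\begin{document}
\title{Interference Alignment Modulo a Fibonacci Number and a Short Proof of $K/2$ Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Cadambe, Jafar and Shamai that fully connected $K$ user Gaussian interference channels with constant real coefficients can come arbitrarily close to $K/2$ degrees of freedom. The cross gains are taken to be $1$ and the direct gains to be the golden ratio. Each transmitter sends multiples of a Fibonacci number $q$, and each receiver rounds its output down and reduces it modulo $q$. This splits the network into $K$ single user channels, and one entropy bound completes the proof. The same coefficients work for every $\epsilon$: at power $P$, each user achieves at least $\frac14\log_2P-6$ bits per channel use, whatever the value of $K$.
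\end{abstract}

\section{Introduction}
The degrees of freedom of a wireless network measure how fast its sum capacity grows with the transmit power. An interference network with $K\geq2$ users that is fully connected, meaning that no channel coefficient is zero, has at most $K/2$ of them \cite{HN}. When the coefficients vary with time, this bound is reached by interference alignment \cite{CJ}, which confines all the unwanted signals at a receiver to half of its signal space.

Constant real coefficients offer no obvious signal space to divide. Cadambe, Jafar and Shamai \cite{CJS} nevertheless showed that, for every $\epsilon>0$, some fully connected network of this kind achieves $\frac K2(1-\epsilon)$ degrees of freedom. Their theorem can now be reached by several routes.
\begin{enumerate}
\item The original proof \cite{CJS} writes signals in a large base and places desired and interfering digits in alternate positions. It restricts the digits to prevent carries, argues that noise rarely affects the high digits, and codes separately on each level.
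\item Etkin and Ordentlich \cite{EO} obtain exactly $K/2$ with rational cross gains, algebraic irrational direct gains and equally spaced inputs. They bound the minimum distance of the received constellation using Roth's theorem, and note that Liouville's theorem suffices for quadratic irrationals. They give up a small power of $P$ to make this distance grow, bound the error probability of a nearest point detector, and apply Fano's inequality. The quadratic case is the simplest earlier proof that we know.
\item Motahari et al.\ \cite{MGK,MGMK} extend the minimum distance method to almost all channels. In \cite[Theorem 9]{MGK}, the symmetric channel with any irrational gain is handled by combining multi-layer constellations with good rational approximations of the gain.
\item Wu, Shamai and Verd\'u \cite{WSV}, and Stotz and B\"olcskei \cite{SB}, obtain $K/2$ for large classes of channels by computing the information dimension of self-similar inputs.
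\item Finite SNR results follow from linear codes \cite{OE}, from lattice codes combined with arithmetic progression codebooks \cite{JV}, and from compute-and-forward \cite{NG,OEN}, which decodes integer combinations of high dimensional lattice codewords. In the last setting, the golden ratio was singled out as a favorable gain in \cite{KB}.
\end{enumerate}
Most of these works prove far more than the existence theorem, which can be obtained with much less. In this paper we do two things.
\begin{enumerate}
\item Exhibit a noiseless network with direct gain $p/q$ in which reduction modulo $q$ removes all interference and loses nothing of the desired signal.
\item Show that the same encoder and the same reduction work on one fixed Gaussian network, at a cost of a constant number of bits per user.
\end{enumerate}
The proof uses no digit expansion, minimum distance bound, symbol error estimate or lattice coding theorem, and it has no auxiliary limit in $\epsilon$. Its only outside ingredient is Shannon's coding theorem for a single user channel with finite alphabets.

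Several ideas are borrowed. The type of channel, and the input spacing of about $P^{1/4}$, come from \cite{EO}, whose Theorem~1 already covers our example. Designing the constellation around a rational approximation of the gain is due to \cite{MGK}. Treating the approximation error as noise is familiar from \cite{NG,JV}, and paying for noise by the entropy of its integer part is a standard device; see, e.g., \cite{BT,WSV}. What we add is to use one integer $q$ as the denominator of the approximation, the spacing of the inputs, the number of inputs and the modulus at the receiver. With this choice, separating signal from interference amounts to inverting $p$ modulo $q$.

\section{Interference Alignment on a Deterministic Integer Channel}
Let $p$ and $q$ be coprime positive integers, and consider the noiseless network
\[
Y^{[k]}=\frac pq\,X^{[k]}+\sum_{j\neq k}X^{[j]},\qquad k=1,\ldots,K.
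\]
Let transmitter $k$ send $X^{[k]}=qU^{[k]}$ with $U^{[k]}\in\{0,\ldots,q-1\}$. Every interfering signal is a multiple of $q$, so
\[
Y^{[k]}\equiv pU^{[k]}\pmod q .
\]
Since $p$ is invertible modulo $q$, receiver $k$ recovers $U^{[k]}$. Thus each user conveys $\log_2 q$ bits with integer inputs in $[0,q^2)$. This is half of what such inputs could carry without interference.

For a fixed fraction $p/q$, this rate does not grow with the power. However, one real number can stand in for many fractions. Take the golden ratio $\varphi=(1+\sqrt5)/2$ in place of $p/q=8/5$. The desired signal then arrives as follows.
\[
\begin{array}{l|ccccc}
U&0&1&2&3&4\\ \hline
\varphi\cdot5U\ \text{(to two decimals)}&0&8.09&16.18&24.27&32.36\\
\lfloor\varphi\cdot5U\rfloor \bmod 5&0&3&1&4&2
\end{array}
\]
It differs from $8U$ by less than $1$, which is the scale of the noise in the Gaussian model. The same holds for $13/8$, $21/13$ and every later ratio of consecutive Fibonacci numbers. So the users can change the fraction as the power grows, while the channel stays fixed. We now give the model and the theorem.

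\section{The Gaussian Channel and the Main Result}
At time $t$, receiver $k\in\{1,\ldots,K\}$ observes
\[
Y^{[k]}(t)=\sum_{j=1}^K H^{[kj]}X^{[j]}(t)+Z^{[k]}(t).
\]
All quantities are real and the coefficients $H^{[kj]}$ are constant. The noise $Z^{[k]}(t)$ is standard Gaussian, independent over time and independent of the inputs. Transmitter $k$ has an independent message for receiver $k$ and an average power limit $P$. Let $C(P)$ denote the sum capacity. The network \emph{achieves $d$ degrees of freedom} if
\[
\liminf_{P\to\infty}\frac{C(P)}{\frac12\log P}\geq d .
\]
Logarithms are to base $2$, and $\Ent$ denotes entropy. We omit $t$ from now on.

We use Shannon's theorem in the following form \cite[Theorem 7.7.1]{CT}. On a memoryless channel from $U$ to $V$ with finite alphabets, and for any distribution of $U$, every rate below $I(U;V)$ is achieved by block codes whose error probability tends to zero.

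\begin{theorem}\label{thm:main}
Let $H^{[kk]}=\varphi$ for all $k$, and $H^{[kj]}=1$ for all $j\neq k$. Then, for every $K$ and every $P\geq1$,
\begin{equation}
C(P)\geq K\left(\tfrac14\log P-6\right).\label{eq:main}
\end{equation}
Hence this fully connected network with constant real coefficients achieves $K/2$ degrees of freedom, and in particular $\frac K2(1-\epsilon)$ for every $\epsilon>0$.
\end{theorem}

The last assertion is the theorem of \cite{CJS}.

\section{The Fibonacci Alignment Scheme}
We first choose the fraction. In the Fibonacci sequence $1,2,3,5,8,\ldots$, let $q<p$ be the consecutive terms with $q\leq P^{1/4}<p$. Each term is at most twice the one before, so $q>P^{1/4}/2$. We also have Cassini's identity
\[
(p-\varphi q)(p+q/\varphi)=p^2-pq-q^2=\pm1 ,
\]
because the middle expression equals $1$ at $(q,p)=(1,2)$ and changes sign under $(q,p)\mapsto(p,p+q)$. It follows that
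\begin{equation}
\gcd(p,q)=1\qquad\text{and}\qquad|\varphi q-p|<1/q .\label{eq:pq}
\end{equation}

Transmitter $k$ sends $X^{[k]}=qU^{[k]}$ with $U^{[k]}\in\{0,\ldots,q-1\}$. Every symbol meets the power limit, since $(X^{[k]})^2<q^4\leq P$. Fix a receiver $k$ and drop its index. Its output is
\[
Y=pU+q\sum_{j\neq k}U^{[j]}+\big(Z+(\varphi q-p)U\big).
\]
The receiver keeps only $V=\lfloor Y\rfloor\bmod q$, that is,
\begin{equation}
V=(pU+N)\bmod q,\qquad N=\big\lfloor Z+(\varphi q-p)U\big\rfloor .\label{eq:dmc}
\end{equation}
The other users do not appear in (\ref{eq:dmc}). Whatever codewords they send, user $k$ has a memoryless channel from $U$ to $V$ with finite alphabets.

Take $U$ uniform. Since $p$ is invertible modulo $q$, the pair $(V,N)$ determines $U$. Hence $\Ent(U|V)\leq\Ent(N)$, and
\begin{equation}
I(U;V)\geq\log q-\Ent(N).\label{eq:rate}
\end{equation}
This step does not require $N$ to be independent of $U$.

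By (\ref{eq:pq}) we have $|(\varphi q-p)U|<1$. Thus $|N|\leq|Z|+2$ and $\E|N|\leq3$. The numbers $r(n)=2^{-|n|}/3$, $n\in\mathbb Z$, sum to $1$, so the nonnegativity of relative entropy gives
\begin{equation}
\Ent(N)\leq\E\left[-\log r(N)\right]=\E|N|+\log3<5.\label{eq:noise}
\end{equation}
From (\ref{eq:rate}), (\ref{eq:noise}) and $q>P^{1/4}/2$ we get
\[
I(U;V)>\log q-5>\tfrac14\log P-6 .
\]
Apply Shannon's theorem to each of the $K$ channels (\ref{eq:dmc}). The $K$ error probabilities tend to zero, and so does their sum. This proves (\ref{eq:main}), and dividing by $\frac12\log P$ completes the proof of Theorem~\ref{thm:main}.\hfill$\blacksquare$

\medskip
The coefficients can be chosen more freely. Adding an integer to any $H^{[kj]}$ changes $Y^{[k]}$ by a multiple of $q$ and leaves (\ref{eq:dmc}) as it is. So (\ref{eq:main}) holds for arbitrary nonzero integer cross gains and arbitrary direct gains in $\varphi+\mathbb Z$. In particular, either the desired links or the interfering links may be made as much stronger as one wishes.

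One may also replace $\varphi$ by any irrational number $h$. By Dirichlet's approximation theorem, there are coprime pairs $(p,q)$ with $|hq-p|<1/q$ and $q$ arbitrarily large. The same proof then gives (\ref{eq:main}) along the sequence of powers $P=q^4$. The golden ratio is convenient because its denominators are explicit and close enough together to cover every $P$.

\section{Conclusion}
A network with direct gain $p/q$ and integer cross gains is free of interference modulo $q$. At power about $q^4$, the golden ratio acts like a Fibonacci ratio $p/q$ up to an error on the scale of the noise, and this error and the noise together cost fewer than five bits. These two observations prove the theorem of \cite{CJS} with a single channel for all $\epsilon$. For $K\geq2$, the outer bound of \cite{HN} shows that $C(P)/(\frac12\log P)$ converges to exactly $K/2$ on this channel. Leaving the rational coefficients of \cite{CJS} is necessary for this exact value, since fully connected rational networks with $K>2$ fall strictly short of it \cite[Theorem 2]{EO}.

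\begin{thebibliography}{99}

\bibitem{HN}
A.~H{\o}st-Madsen and A.~Nosratinia, ``The multiplexing gain of wireless networks,'' in \emph{Proc. IEEE ISIT}, 2005.

\bibitem{CJ}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{CJS}
V.~Cadambe, S.~A. Jafar, and S.~Shamai, ``Interference alignment on the deterministic channel and application to fully connected AWGN interference networks,'' arXiv:0711.2547, 2007.

\bibitem{EO}
R.~Etkin and E.~Ordentlich, ``On the degrees-of-freedom of the $K$-user Gaussian interference channel,'' arXiv:0901.1695, 2009.

\bibitem{MGK}
A.~S. Motahari, S.~Oveis Gharan, and A.~K. Khandani, ``Real interference alignment with real numbers,'' arXiv:0908.1208, 2009.

\bibitem{MGMK}
A.~S. Motahari, S.~Oveis Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' arXiv:0908.2282, 2009.

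\bibitem{WSV}
Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, pp.~256--279, 2015.

\bibitem{SB}
D.~Stotz and H.~B\"olcskei, ``Characterizing degrees of freedom through additive combinatorics,'' arXiv:1506.01866, 2015.

\bibitem{OE}
O.~Ordentlich and U.~Erez, ``Interference alignment at finite SNR for time-invariant channels,'' arXiv:1104.5456, 2011.

\bibitem{JV}
A.~Jafarian and S.~Vishwanath, ``Achievable rates for $K$-user Gaussian interference channels,'' arXiv:1109.5336, 2011.

\bibitem{NG}
B.~Nazer and M.~Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011.

\bibitem{OEN}
O.~Ordentlich, U.~Erez, and B.~Nazer, ``The approximate sum capacity of the symmetric Gaussian $K$-user interference channel,'' arXiv:1206.0197, 2012.

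\bibitem{KB}
E.~Ebrahimi Khaleghi and J.-C. Belfiore, ``Compute-and-forward for the interference channel: Diversity precoding,'' arXiv:1410.2146, 2014.

\bibitem{BT}
G.~Bresler and D.~Tse, ``The two-user Gaussian interference channel: A deterministic view,'' \emph{Eur. Trans. Telecommun.}, vol.~19, pp.~333--354, 2008.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.

\end{thebibliography}
\end{document}
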